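\documentclass{llncs}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}

\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\newcommand{\step}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\sig}{\mathtt{sig}}
\newcommand{\Refine}{\mathsf{Ref}}
\newcommand{\polylog}{\,\mathrm{polylog}\,}

\title{Deciding Branching Bisimilarity on Totally Normed $\mathrm{BPA}$ by Colour Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Chaodong He proved in 2014 that branching bisimilarity on totally normed BPA is decidable in polynomial time. We give a short proof of this theorem which uses neither prime decompositions nor relative bisimilarities. The algorithm refines a colouring of the finitely many process constants. It assigns to every process the least word of colours along a terminating path, and it separates two constants when they can change this word in different ways. Once the colouring is stable, two processes are bisimilar exactly when their words are equal. With a known data structure for long strings the running time is $\mathcal{O}(N^3\polylog N)$, compared with the earlier $\mathcal{O}(N^4\polylog N)$.
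\end{abstract}

\section{Introduction}

Basic process algebra (BPA) describes sequential recursive processes: a state is a string of constants, and a step rewrites the leftmost one. Baeten, Bergstra and Klop~\cite{BBK} showed that strong bisimilarity is decidable on normed BPA, where every process is able to terminate. Hirshfeld, Jerrum and Moller~\cite{HJM} found a polynomial algorithm. Its running time was lowered by Lasota and Rytter~\cite{LR}, by Czerwi\'nski and Lasota~\cite{CL}, and by Czerwi\'nski~\cite{Cz}, who reached $\mathcal{O}(N^4\polylog N)$. These algorithms rest on the decomposition of processes into primes.

Silent actions make the problem harder. Branching bisimilarity~\cite{GW} on normed BPA was shown decidable by Fu~\cite{Fu}, placed in $\mathrm{NEXPTIME}$ by Czerwi\'nski and Jan\v{c}ar~\cite{CJ}, and proved $\mathrm{EXPTIME}$-complete by He and Huang~\cite{HH}. Totally normed systems, in which no constant can be erased silently, behave better. For them H\"uttel~\cite{Hu} proved decidability, and He~\cite{He} gave an algorithm running in time $\mathcal{O}(N^4\polylog N)$, although weak bisimilarity is $\mathrm{NP}$-hard on the same class~\cite{St}.

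He's proof is the only one known to us. It refines a sequence of congruences, each presented by prime decompositions. The system is first put into a standard form, and norm-decreasing transitions are treated separately from the others. A bisimilarity relative to the previous congruence is then introduced and shown to be a congruence with unique decomposition. Two further characterizations connect it to the test performed by the algorithm.

This paper proves the theorem without any of these steps. What we refine is a partition of the finite set of constants, viewed as a colouring. The argument has three parts.
\begin{itemize}
\item
Each process $\alpha$ receives a word $w(\alpha)$, the least sequence of colours seen on a path from $\alpha$ to termination. The map $w$ is a homomorphism.
\item
A step from $\alpha$ to $\alpha'$ is labelled by its action and by the quotient $w(\alpha')w(\alpha)^{-1}$ in a free group. The unchanged suffix cancels, so the label depends only on the rule applied. Constants are separated when they offer different labels.
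\item
Bisimilar processes always have equal words. Conversely, when no more constants can be separated, equality of words is a bisimulation. Indeed, a word determines the labels on offer, and a word together with a label determines the next word.
\end{itemize}

Several ingredients are borrowed. The closest idea is due to Jan\v{c}ar~\cite{Ja}, who decides strong bisimilarity of basic parallel processes by partitioning the rules according to their effect on numerical distance functions. Our $w$ is a noncommutative counterpart of those functions. Normalizing by the shortest and lexicographically least path is used by Eisner~\cite{Ei} to minimize weighted automata. Coloured traces come from van Glabbeek and Weijland~\cite{GW}, and signature refinement for branching bisimilarity on finite systems from Blom and Orzan~\cite{BO}. Least words are computed by Knuth's method~\cite{Kn}. The proof takes only two results from the literature: the basic properties of branching bisimilarity on arbitrary transition systems (Fact~\ref{fact:basic}), and a way of handling compressed strings (Fact~\ref{fact:strings}), which the earlier polynomial algorithms need as well.

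Section~\ref{sec:prelim} fixes the notation and states the theorem. Section~\ref{sec:rep} introduces least words and signatures. Section~\ref{sec:alg} presents the algorithm and bounds its running time, and Section~\ref{sec:correct} proves it correct. Section~\ref{sec:remark} closes with some remarks.

\section{Preliminaries}\label{sec:prelim}

\subsubsection{Basic Process Algebra}
A {\em BPA system} $(\mathbf{C},\mathcal{A},\Delta)$ has a finite set $\mathbf{C}$ of constants, a finite set $\mathcal{A}$ of actions, which may contain the silent action $\tau$, and a finite set $\Delta$ of rules $X\step{\ell}\gamma$ with $X\in\mathbf{C}$, $\ell\in\mathcal{A}$ and $\gamma\in\mathbf{C}^*$. A {\em process} is a string in $\mathbf{C}^*$, and $\epsilon$ is the empty string. A rule $X\step{\ell}\gamma$ gives the {\em steps} $X\beta\step{\ell}\gamma\beta$ for all $\beta\in\mathbf{C}^*$. A {\em path} is a finite, possibly empty, sequence of consecutive steps. We write $\alpha\Longrightarrow\beta$ if some path of $\tau$-steps leads from $\alpha$ to $\beta$.

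The system is {\em totally normed} (a tnBPA system) if every constant has a path to $\epsilon$ and there is no rule $X\step{\tau}\epsilon$. We assume this throughout. Thus every process has a path to $\epsilon$, and no $\tau$-step ends in $\epsilon$.

\subsubsection{Bisimulations and Bisimilarities}

\begin{definition}\label{def:bis}
A symmetric relation $\mathcal{R}$ on processes is a {\em branching bisimulation} if, whenever $\alpha\mathcal{R}\beta$ and $\alpha\step{\ell}\alpha'$, either
\begin{enumerate}
\item[(a)] $\ell=\tau$ and $\alpha'\mathcal{R}\beta$, or
\item[(b)] $\beta\Longrightarrow\beta''\step{\ell}\beta'$ for some $\beta'',\beta'$ with $\alpha\mathcal{R}\beta''$ and $\alpha'\mathcal{R}\beta'$.
\end{enumerate}
The largest branching bisimulation is {\em branching bisimilarity}, written $\simeq$.
\end{definition}

The following holds in every labelled transition system.

\begin{fact}[\cite{GW,Ba}]\label{fact:basic}
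The relation $\simeq$ is an equivalence. If $\beta\Longrightarrow\beta'\Longrightarrow\beta''$ and $\beta\simeq\beta''$, then $\beta\simeq\beta'$.
\end{fact}

Let $f$ be any map defined on processes. We call $f$ {\em invariant} if $\alpha\simeq\beta$ implies $f(\alpha)=f(\beta)$. A step $\alpha\step{\ell}\alpha'$ is {\em $f$-inert} if $\ell=\tau$ and $f(\alpha)=f(\alpha')$. The {\em $f$-trace} of a path lists, in order, the triples $(f(\alpha),\ell,f(\alpha'))$ of its steps $\alpha\step{\ell}\alpha'$ that are not $f$-inert. The next lemma is the coloured-trace view of bisimilarity from~\cite{GW}.

\begin{lemma}\label{lem:trace}
Let $f$ be invariant and $\alpha\simeq\beta$. For every path from $\alpha$ to $\alpha'$ there is a path with the same $f$-trace from $\beta$ to some $\beta'\simeq\alpha'$.
\end{lemma}

\begin{proof}
By induction it suffices to treat one step $\alpha\step{\ell}\alpha'$. In case~(a) of Definition~\ref{def:bis} we have $\alpha\simeq\beta\simeq\alpha'$, so the step is $f$-inert and the empty path will do. In case~(b) we have $\beta\simeq\alpha\simeq\beta''$, so by Fact~\ref{fact:basic} all steps of $\beta\Longrightarrow\beta''$ are $f$-inert. The remaining step $\beta''\step{\ell}\beta'$ has the same triple as $\alpha\step{\ell}\alpha'$. \qed
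\end{proof}

In particular, {\em only $\epsilon$ is bisimilar to $\epsilon$}. To see this, take $f$ constant. A path from $\alpha\neq\epsilon$ to $\epsilon$ ends with an action other than $\tau$, so its $f$-trace is nonempty, whereas $\epsilon$ has no steps.

\subsubsection{Words}
Let $n=|\mathbf{C}|$, and fix an ordered alphabet $\Gamma$ of $n$ {\em colours}. We order $\Gamma^*$ first by length and then lexicographically. This is a well-order, and
\begin{equation}\label{eq:order}
u\le uv,\qquad v\le uv,\qquad\text{and}\qquad uv\le u'v'\ \text{ whenever } u\le u' \text{ and } v\le v'.
\end{equation}
We regard $\Gamma^*$ as a submonoid of the free group on $\Gamma$, whose identity is the empty word $\epsilon$.

\subsubsection{The Problem}
The size $N$ of the following instance is the total length of the rules and of the two processes. Note that $n\le N$.
\begin{center}\small
\begin{tabular}{|rp{9.3cm}|}\hline
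Problem: \quad & \textsc{Branching Bisimilarity on tnBPA}\\
Instance: \quad & A tnBPA system $(\mathbf{C},\mathcal{A},\Delta)$ and processes $\alpha,\beta\in\mathbf{C}^*$.\\
Question: \quad & Does $\alpha\simeq\beta$ hold?\\ \hline
\end{tabular}
\end{center}

\begin{theorem}\label{thm:main}
Branching bisimilarity on tnBPA is decidable in deterministic polynomial time. On a RAM with $\mathcal{O}(N)$-bit machine words, time $\mathcal{O}(N^3\polylog N)$ suffices.
\end{theorem}

The machine model is the customary one for compressed strings, in which arithmetic on string lengths has unit cost. A Turing machine simulates it with polynomial overhead.

\section{Finite Representations}\label{sec:rep}

A {\em colouring} is a map $c:\mathbf{C}\to\Gamma$. We extend it to processes by putting $c(X\beta)=c(X)$ and $c(\epsilon)=\bot$, where $\bot\notin\Gamma$. In this section $c$ is an arbitrary colouring. The subscript $c$ is dropped when no confusion can arise.

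\subsection{Least Words}

\begin{definition}
The {\em word} of a path lists, in order, the colours $c(\alpha)$ for its steps $\alpha\step{\ell}\alpha'$ that are not $c$-inert. Let $L_c(\alpha)$ be the set of words of the paths from $\alpha$ to $\epsilon$. The {\em least word} of $\alpha$ is $w_c(\alpha)=\min L_c(\alpha)$.
\end{definition}

The minimum exists because $L(\alpha)$ is nonempty. Clearly $w(\epsilon)=\epsilon$.

\begin{lemma}\label{lem:word}
For all processes $\alpha$ and $\beta$:
\begin{enumerate}
\item $w(\alpha\beta)=w(\alpha)w(\beta)$;
\item if $w(\alpha)=w(\beta)$, then $c(\alpha)=c(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. A path from $\alpha\beta$ to $\epsilon$ is the same thing as a path from $\alpha$ to $\epsilon$, with $\beta$ appended to every process, followed by a path from $\beta$ to $\epsilon$. The source of any step and the target of any $\tau$-step are nonempty, so appending $\beta$ changes neither of their colours. It therefore does not change the word of a path. Hence $L(\alpha\beta)=L(\alpha)L(\beta)$, and the claim follows from~(\ref{eq:order}).

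2. Let $\alpha\neq\epsilon$. On a path from $\alpha$ to $\epsilon$ the last step is not $c$-inert, and the first such step starts in a process of colour $c(\alpha)$. So $w(\alpha)$ is nonempty and begins with $c(\alpha)$. \qed
\end{proof}

\subsection{Signatures}

\begin{definition}\label{def:sig}
The {\em label} of a step $\alpha\step{\ell}\alpha'$ is the pair $(\ell,\,w(\alpha')w(\alpha)^{-1})$, where the product is taken in the free group. The {\em signature} $\sig_c(\alpha)$ is the set of labels of those steps that are not $w$-inert and start in a process reachable from $\alpha$ by zero or more $w$-inert steps.
\end{definition}

A step is $w$-inert exactly when its label is $(\tau,\epsilon)$. Every rule is itself a step, and so has a label. Let $G_c$ be the directed graph on $\mathbf{C}$ with an edge from $X$ to $Y$ for every rule $X\step{\tau}Y\gamma$ with label $(\tau,\epsilon)$.

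\begin{lemma}\label{lem:sig}
The set $\sig(X\beta)$ consists of the labels other than $(\tau,\epsilon)$ of the rules whose left side is reachable from $X$ in $G_c$. In particular, $\sig(X\beta)=\sig(X)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:word}, $w(\gamma\delta)w(Y\delta)^{-1}=w(\gamma)w(Y)^{-1}$. Thus a step $Y\delta\step{\ell}\gamma\delta$ has the label of its rule $Y\step{\ell}\gamma$. Every $\tau$-rule has a nonempty right side. So the leftmost constants of the processes reachable from $X\beta$ by $w$-inert steps are precisely the constants reachable from $X$ in $G_c$. \qed
\end{proof}

\section{Description of the Algorithm}\label{sec:alg}

\subsection{Partition Refinement with Colourings}

Let $\Refine(c)$ be a colouring in which two constants have the same colour if and only if they have the same colour under $c$ and the same signature $\sig_c$. The choice of colour names is immaterial. By Lemma~\ref{lem:sig} the defining property extends to all processes:
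\begin{equation}\label{eq:ref}
\Refine(c)(\alpha)=\Refine(c)(\beta)\quad\Longleftrightarrow\quad c(\alpha)=c(\beta)\ \text{ and }\ \sig_c(\alpha)=\sig_c(\beta).
\end{equation}
We call $c$ {\em stable} if $\Refine(c)$ has the same colour classes as $c$. By~(\ref{eq:ref}), this means that processes of equal colour have equal signatures.

The algorithm is shown in Fig.~\ref{fig:alg}. Every round except the last increases the number of colours in use, so {\em there are at most $n$ rounds}.

\begin{figure}[tbp]
\begin{center}
\begin{tabular}{|p{11.5cm}|}\hline\vspace{0ex}
\textbf{Deciding $\alpha\simeq\beta$:}
\begin{enumerate}
\item Let $c$ give the same colour to all constants.
\item Compute $w_c(X)$ and $\sig_c(X)$ for every constant $X$.
\item If $c$ is not stable, replace $c$ by $\Refine(c)$ and go to step~2.
\item \textbf{Accept} if $w_c(\alpha)=w_c(\beta)$, and \textbf{reject} otherwise.\vspace{-1ex}
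\end{enumerate}\\ \hline
\end{tabular}\vspace{-1ex}
\end{center}
\caption{The Algorithm}\label{fig:alg}
\end{figure}

\begin{example}
Take the rules
\begin{gather*}
A\step{a}\epsilon,\qquad A\step{b}AA,\qquad B\step{a}\epsilon,\\
X\step{\tau}AB,\qquad X\step{a}B,\qquad Y\step{\tau}AB,\qquad Y\step{a}A,
\end{gather*}
and colours $p<q<r$. At first all constants have colour $p$, and the least words of $A,B,X,Y$ are $p,p,pp,pp$. The constants $A,X,Y$ have signature $\{(a,p^{-1}),(b,p)\}$, while $B$ has $\{(a,p^{-1})\}$, so $B$ is recoloured $q$. In the second round the words are $p,q,pq,pp$. The $\tau$-rule of $Y$ is no longer $w$-inert, and $Y$ is recoloured $r$. In the third round the words are $p,q,pq,rp$, and the colouring is stable. The algorithm finds $X\simeq AB$ and $Y\not\simeq AB$. Note that $A$ and $X$ end with the same colour although they are not bisimilar.
\end{example}

\subsection{Computing $\Refine(c)$ from $c$}

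By a {\em string operation} we mean creating a one-letter word, concatenating two words, splitting a word at a given position, comparing two words under $\le$, or finding the length of their longest common suffix.

\begin{lemma}\label{lem:round}
One round takes $\mathcal{O}(N\log N)$ string operations on words of length $2^{\mathcal{O}(N)}$, and $\mathcal{O}(N^2)$ further time.
\end{lemma}

\begin{proof}
{\em Least words.} We follow Knuth's generalization of Dijkstra's algorithm~\cite{Kn}. Let $D$ be the set of constants whose least word is already known; initially $D=\emptyset$. For a rule $\rho=(X\step{\ell}\gamma)$, let $o(\rho)$ be $\epsilon$ if $\rho$ is $c$-inert, and $c(X)$ otherwise. Call $\rho$ {\em ready} if $X\notin D$ and $\gamma\in D^*$. Its {\em value} is then $o(\rho)w(\gamma)$, which belongs to $L(X)$. While $D\neq\mathbf{C}$, we select a ready rule of least value, record this value as the least word of its left side $X$, and add $X$ to $D$.

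To justify this, we show that for every $Y\notin D$ and $u\in L(Y)$ some ready rule has value at most $u$. We use induction on the length of a path from $Y$ to $\epsilon$ with word $u$. If the path starts with the rule $\rho=(Y\step{\ell}Z_1\cdots Z_k)$, then $u=o(\rho)u_1\cdots u_k$, where $u_j$ is the word of a shorter path from $Z_j$ to $\epsilon$. If every $Z_j$ is in $D$, then $\rho$ is ready, and its value is at most $u$ by~(\ref{eq:order}). Otherwise some $Z_j\notin D$, and the induction hypothesis applies to $u_j\le u$. Hence a ready rule exists, and the selected value is indeed $\min L(X)$.

We compute each value once, when its rule becomes ready, and keep the values in a heap. This takes $\mathcal{O}(N)$ concatenations and $\mathcal{O}(N\log N)$ comparisons. Let $M$ be the maximum of $1$ and the lengths of the words recorded so far. Selecting a rule with $k$ constants on its right side multiplies $M$ by at most $k+1\le 2^k$. No rule is selected twice, so $|w(X)|\le 2^N$ for all $X$.

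{\em Labels.} For every rule $X\step{\ell}\gamma$, delete the longest common suffix of $w(\gamma)$ and $w(X)$, leaving words $u$ and $v$. Then $uv^{-1}$ is the reduced form of $w(\gamma)w(X)^{-1}$. So two rules have the same label exactly when their triples $(\ell,u,v)$ agree. Sorting the triples numbers the labels with $\mathcal{O}(N\log N)$ string operations.

{\em Signatures.} By Lemma~\ref{lem:sig}, one search of $G_c$ from each constant gives all signatures as bit vectors of length at most $N$. A radix sort of the pairs $(c(X),\sig(X))$ then yields $\Refine(c)$ and tests stability. This takes time $\mathcal{O}(N^2)$. \qed
\end{proof}

\subsection{Operations on Long Strings}

Least words can be exponentially long, so they are stored in compressed form. We use a deterministic data structure of Kempa and Kociumaka, which continues the work in~\cite{MSU,ABR}.

\begin{fact}[\cite{KK}]\label{fact:strings}
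A growing collection of words can be maintained deterministically under the following operations: adding a one-letter word, adding the concatenation of two stored words, adding the two parts of a stored word split at a given position, reading the letter at a given position, and finding the length of the longest common prefix of two stored words. If the total length of the collection is at most $T$, each operation takes time $\mathcal{O}(\log T\cdot(\log\log T)^{\mathcal{O}(1)})$ on a RAM with $\Theta(\log T)$-bit machine words.
\end{fact}

Two words are compared through their lengths and the letters that follow their longest common prefix. Common suffixes are found by storing the reversal of every word as well. In our case $T=2^{\mathcal{O}(N)}$, so a string operation costs $\mathcal{O}(N\polylog N)$.

\subsection{Analysis of Time Complexity}\label{subsec:time}

There are at most $n\le N$ rounds, and step~4 needs $\mathcal{O}(N)$ concatenations and one comparison. By Lemma~\ref{lem:round} the algorithm performs $\mathcal{O}(N^2\log N)$ string operations and $\mathcal{O}(N^3)$ other work. Its running time is therefore $\mathcal{O}(N^3\polylog N)$.

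\begin{remark}
Weaker tools are enough for the earlier bounds. The analysis in~\cite{He} assumes concatenation and splitting in time $\mathcal{O}(N\polylog N)$, and equality tests in time $\mathcal{O}(\mathrm{polylog}\,N)$. With only these, a common prefix or suffix is found by binary search with $\mathcal{O}(N)$ splits and tests, and our algorithm runs in time $\mathcal{O}(N^4\polylog N)$. For polynomial time alone, Plandowski's polynomial equality test for straight-line programs~\cite{Pl} suffices, since the words computed and their factors have such programs of size $\mathcal{O}(N)$.
\end{remark}

\section{The Correctness of the Algorithm}\label{sec:correct}

We first show that refinement never separates bisimilar processes.

\begin{lemma}\label{lem:invariant}
If the colouring $c$ is invariant, then so are $w_c$ and $\Refine(c)$.
\end{lemma}

\begin{proof}
Let $\alpha\simeq\beta$. The word of a path is determined by its $c$-trace, and only $\epsilon$ is bisimilar to $\epsilon$. So Lemma~\ref{lem:trace} with $f=c$ gives $L(\alpha)\subseteq L(\beta)$, and by symmetry $L(\alpha)=L(\beta)$. Hence $w$ is invariant.

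We may now apply Lemma~\ref{lem:trace} with $f=w$. By Definition~\ref{def:sig}, a pair $(\ell,g)$ lies in $\sig(\alpha)$ exactly when some path from $\alpha$ has a $w$-trace consisting of a single triple $(u,\ell,v)$ with $vu^{-1}=g$. Hence $\sig(\alpha)=\sig(\beta)$, and $\Refine(c)$ is invariant by~(\ref{eq:ref}). \qed
\end{proof}

Conversely, a stable colouring yields a bisimulation.

\begin{lemma}\label{lem:stable}
If the colouring $c$ is stable, then $\mathcal{R}=\{(\alpha,\beta): w_c(\alpha)=w_c(\beta)\}$ is a branching bisimulation.
\end{lemma}

\begin{proof}
The relation is symmetric. Let $w(\alpha)=w(\beta)$ and $\alpha\step{\ell}\alpha'$. If this step is $w$-inert, then $\ell=\tau$ and $\alpha'\mathcal{R}\beta$, which is case~(a) of Definition~\ref{def:bis}.

Otherwise its label lies in $\sig(\alpha)$. Lemma~\ref{lem:word} gives $c(\alpha)=c(\beta)$, so $\sig(\alpha)=\sig(\beta)$ by stability. Therefore there is a path $\beta\Longrightarrow\beta''\step{\ell}\beta'$ with
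\[
w(\beta'')=w(\beta)=w(\alpha)\qquad\text{and}\qquad w(\beta')w(\beta'')^{-1}=w(\alpha')w(\alpha)^{-1}.
\]
Cancelling in the free group gives $w(\beta')=w(\alpha')$. Thus $\alpha\mathcal{R}\beta''$ and $\alpha'\mathcal{R}\beta'$, which is case~(b). \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The initial colouring separates only $\epsilon$ from the other processes, so it is invariant. By Lemma~\ref{lem:invariant} the final colouring $c$ is invariant too, and $\alpha\simeq\beta$ implies $w_c(\alpha)=w_c(\beta)$. Since $c$ is stable, Lemma~\ref{lem:stable} gives the converse. So the algorithm accepts exactly when $\alpha\simeq\beta$. Its running time was bounded in Section~\ref{subsec:time}. \qed
\end{proof}

\section{Remarks}\label{sec:remark}

\subsection{On the Hypotheses}

The ban on rules $X\step{\tau}\epsilon$ ensures that a $\tau$-step never exposes the rest of the string. This is why least words multiply (Lemma~\ref{lem:word}) and why a signature depends only on the leftmost constant (Lemma~\ref{lem:sig}). The ban cannot be dropped, in view of the $\mathrm{EXPTIME}$-completeness shown in~\cite{HH}. The branching condition is what gives Lemma~\ref{lem:trace}. Under weak bisimilarity a matching path may pass through processes of other colours, and that lemma fails.

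\subsection{On Strong Bisimilarity and Cancellation}

In a system without $\tau$, no step is inert, and the signature of a constant is simply the set of labels of its rules. The argument then gives a direct proof of the theorem of Hirshfeld, Jerrum and Moller~\cite{HJM}, again with running time $\mathcal{O}(N^3\polylog N)$.

Finally, we never assumed that $\simeq$ is a congruence or that it allows cancellation. Both properties follow from the proof, because $\simeq$ is the kernel of the final homomorphism $w_c$ from $\mathbf{C}^*$ to the free monoid $\Gamma^*$.

\end{document}
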